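\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\res}{\upharpoonright}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}
\newcommand{\ext}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Lachlan's theorem by a single recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a direct proof, a few lines long, of Lachlan's theorem that a nonstandard model of Peano Arithmetic with a compositional truth predicate is recursively saturated. It needs no ranks, no infinite descent and no disjunctions with stopping conditions. The same idea shows that every such truth predicate defines an inductive partial one. We also simplify the construction, due to Kossak and Wcisło, of a truth predicate on a nonstandard cut which has no full extension.
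\end{abstract}

\section{Introduction}

Two papers of 1981 determined which countable nonstandard models of Peano Arithmetic carry a full satisfaction class. Kotlarski, Krajewski and Lachlan \cite{kkl} showed that recursive saturation is sufficient. Lachlan \cite{lachlan} showed that it is necessary, in any cardinality. The difficulty in his theorem is that the satisfaction class need not obey induction, so overspill cannot be applied to it.

Smith \cite{smith} adapted Lachlan's argument to types consisting of nonstandard formulae, and used it to produce undefinable classes. Łełyk and Wcisło \cite{lw} refined it to produce an inductive partial truth predicate. The simplest version of the argument known to us is that of Kossak and Wcisło \cite{kw}. They rank formulae by how much of a given type they imply. They introduce a connective of nonstandard length, the disjunction with a stopping condition, prove that it behaves like a definition by cases, and use it to build an operation which raises the rank. They iterate this operation a nonstandard number of times. Some iterate must then have maximal rank, since otherwise there would be an infinite descending sequence of ranks.

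We show that all of these steps can be replaced by the recursion
\[
\gamma_i := \phi_i \wedge \big((\exists x\, \gamma_{i+1}) \rightarrow \gamma_{i+1}\big),
\]
run downwards from a nonstandard index, where the $\phi_i$ are the finite approximations to the type. The formula $\gamma_0$ itself defines a nonempty set of realisations. The idea of a coded sequence of formulae, each of which asks a question about the one built before it, is Lachlan's. What we believe to be new is that each formula need only look after one requirement, provided that the requirements get weaker as the construction proceeds.

The recursion is analysed in Section 3, and Lachlan's theorem is read off in Section 4. In Section 5, a variant of it gives the inductive partial truth predicate of \cite[Theorem 3]{kw}. These proofs assume only the arithmetisation of syntax and ordinary overspill.

In Section 6, we reprove the non-extendability theorem \cite[Theorem 4]{kw}. The original proof builds infinitely many truth predicates, each preserving a part of the previous one, and ends with another rank argument. We use one truth predicate and an explicit translation of formulae. The existence of that one predicate is essentially classical, and the Appendix proves it by the method of Enayat and Visser \cite{ev}. We do not treat the variant sketched in \cite[Theorem 5]{kw}, in which the cut must itself be a model of the truth theory.

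\section{Preliminaries}

Throughout, $M$ is a nonstandard model of $\PA$, in the language with $0,S,+,\times$. The logical primitives are $\neg,\vee,\exists$, and the other connectives are abbreviations. For background see \cite{kaye}. Our conventions are as follows.
\begin{itemize}
\item Terms, formulae and sentences are those in the sense of $M$, unless we call them standard. The \df{depth} of a formula is the height of its syntactic tree, atomic formulae having depth $0$.
\item $\num{a}$ is the numeral for $a$, and $\val{t}$ is the value of a closed term $t$.
\item We fix a variable $x$, and call a formula \df{unary} if it has no other free variable.
\item A sequence $(u_n)_{n\in\omega}$ is \df{coded} if it can be prolonged to a sequence $(u_i)_{i<d}$ which is an element of $M$, with $d$ nonstandard. Computable sequences of natural numbers are coded. If all the $u_n$ have some definable property, such as being a unary formula, then by overspill we can, and always do, choose $d$ so that all the $u_i$ have it.
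\end{itemize}

\begin{definition}
The theory $\CT^-$ consists of $\PA$ and the following axioms for a new predicate $T$. They are quantified over closed terms, sequences of closed terms, variables and formulae for which the arguments of $T$ are sentences.
\begin{enumerate}
\item[(T1)] $T(s=t) \equiv \val{s}=\val{t}$.
\item[(T2)] $T(\neg\phi) \equiv \neg T\phi$.
\item[(T3)] $T(\phi\vee\psi) \equiv T\phi \vee T\psi$.
\item[(T4)] $T(\exists v\,\phi) \equiv \exists a\ T\phi[\num{a}/v]$.
\item[(T5)] $\val{\bar{s}}=\val{\bar{t}} \rightarrow \big(T\phi(\bar{s}) \equiv T\phi(\bar{t})\big)$.
\end{enumerate}
For a cut $I$, the theory $\CT^-\res I$ requires (T2)--(T4) only when the sentence on the left has depth in $I$. The theory $\CT^-\res c$ requires them only when this depth is at most $c$, and $\CT\res c$ adds induction for all formulae of the language with $T$.
\end{definition}

Given $(M,T)\models\CT^-$ and a unary formula $\phi$, write
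\[
\ext{\phi} := \{a\in M \mid \phi[\num{a}/x]\in T\}.
\]
Axioms (T2)--(T4) give
\begin{equation}\label{eq_rules}
\ext{\neg\phi}=M\setminus\ext{\phi},\qquad
\ext{\phi\vee\psi}=\ext{\phi}\cup\ext{\psi},\qquad
\ext{\exists x\,\phi}=
\begin{cases} M & \text{if } \ext{\phi}\neq\emptyset,\\ \emptyset & \text{otherwise.}\end{cases}
\end{equation}
If $\phi$ is a standard formula with numerals substituted for its parameters, then external induction on its construction shows that $\ext{\phi}$ is the set which it defines in $M$.

\section{Introducing the recursion}

Suppose that we want an element common to a decreasing sequence of nonempty sets $\ext{\phi_n}$. A first attempt is a conjunction of nonstandard length,
\[
\phi_0\wedge(\phi_1\wedge(\phi_2\wedge\cdots)).
\]
It defines a subset of every $\ext{\phi_n}$, but that subset may be empty, because $T$ may make the tails of the conjunction false everywhere.

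The remedy is to replace each tail $\psi$ with $(\exists x\,\psi)\rightarrow\psi$, a formula familiar from Smullyan's drinker paradox. It defines $\ext{\psi}$ if this set is nonempty, and $M$ otherwise. Thus an empty tail is ignored. As a result, no tail at a standard position is empty, and so none of them is in fact ignored.

This gives the following lemma, whose statement is a form of \cite[Theorem 2.19]{smith}.

\begin{lemma}\label{lem_nested}
Let $(M,T)\models\CT^-$, and let $(\phi_n)_{n\in\omega}$ be a coded sequence of unary formulae such that the sets $\ext{\phi_0}\supseteq\ext{\phi_1}\supseteq\cdots$ are nonempty. Then $\bigcap_{n\in\omega}\ext{\phi_n}\neq\emptyset$.
\end{lemma}

\begin{proof}
Prolong the sequence to $(\phi_i)_{i<d}$. By downward recursion in $M$, define unary formulae
\[
\gamma_d := (x=x),\qquad
\gamma_i := \phi_i\wedge\big((\exists x\,\gamma_{i+1})\rightarrow\gamma_{i+1}\big)\quad\text{for } i<d.
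\]
This is a purely syntactic construction, in which $T$ plays no part.

Let $n\in\omega$. By \eqref{eq_rules} we have $\ext{\gamma_{n+1}}\subseteq\ext{\phi_{n+1}}\subseteq\ext{\phi_n}$, and therefore
\[
\ext{\gamma_n}=
\begin{cases}
\ext{\gamma_{n+1}} & \text{if } \ext{\gamma_{n+1}}\neq\emptyset,\\
\ext{\phi_n} & \text{otherwise.}
\end{cases}
\]
In both cases $\ext{\gamma_n}\neq\emptyset$. This applies equally to $n+1$, so the second case never occurs. Hence $\emptyset\neq\ext{\gamma_0}=\ext{\gamma_n}\subseteq\ext{\phi_n}$ for every $n\in\omega$.
\end{proof}

\section{Lachlan's Theorem}

\begin{theorem}[Lachlan]\label{th_lachlan}
If $M$ is nonstandard and $(M,T)\models\CT^-$, then $M$ is recursively saturated.
\end{theorem}

\begin{proof}
Let $(p_n(x,y))_{n\in\omega}$ be a computable, or merely coded, sequence of standard formulae. Let $b\in M$ be such that $\{p_n(x,b)\mid n\in\omega\}$ is finitely satisfiable in $M$. (By pairing, one variable and one parameter suffice.) The formulae $\phi_n:=\bigwedge_{i\leq n}p_i(x,\num{b})$ satisfy the hypotheses of Lemma \ref{lem_nested}, and any element of $\bigcap_n\ext{\phi_n}$ realises the type.
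\end{proof}

\begin{remark}
The refinements noted in \cite{kw} can also be read off this proof.
\begin{enumerate}
\item Axiom (T5) was not used. The proof also applies to a binary satisfaction predicate, with $\ext{\phi}$ the set of values of $x$ satisfying $\phi$.
\item In Theorem \ref{th_lachlan}, it is enough to assume $\CT^-\res c$ for a nonstandard $c$. The depth of $\gamma_0$ is a definable function of $d$ which is standard for standard $d$. By overspill, it is at most $c$ for some nonstandard $d$.
\item The length of $\gamma_0$ is $O(2^d\ell)$, where $\ell$ bounds the lengths of the $\phi_i$. So the recursion is available in $\textnormal{I}\Delta_0+\exp$, and coded types are realised over this base theory as well.
\end{enumerate}
\end{remark}

\section{Defining an inductive partial truth predicate}

We turn to the strengthening of Lachlan's theorem due to Łełyk and Wcisło \cite{lw}, in the form given in \cite[Theorem 3]{kw}.

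\begin{theorem}\label{th_inductive}
If $M$ is nonstandard and $(M,T)\models\CT^-$, then there are a set $T'$, definable with parameters in $(M,T)$, and a nonstandard $c$ such that $(M,T')\models\CT\res c$.
\end{theorem}

As in those papers, $T'$ will have the form $\ext{\gamma}$, and the induction axioms will be among the requirements on $\gamma$. We meet the requirements by the rule behind Lemma \ref{lem_nested}: keep the previous formula if it meets the current requirement, and otherwise use one which is known to meet it.

The formulae known to meet the requirements are the usual partial truth definitions, which we recall. For $X\subseteq M$, let $\Gamma(X)$ be the set of sentences for which the right-hand side of the relevant axiom (T1)--(T4) holds with $X$ in place of $T$. Say that $X$ is \df{compositional at} $\phi$ if $X$ and $\Gamma(X)$ agree on $\phi$, and that $X$ is \df{regular} if it satisfies (T5). Inspection of the four clauses shows that $\Gamma$ preserves regularity.

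For $n\in\omega$, let $\tau_n(x)$ be the standard formula which defines $\Gamma^{n+1}(\emptyset)$ by iterating the definition of $\Gamma$. By induction on $n$, the sets $\Gamma^{n+1}(\emptyset)$ and $\Gamma^{n+2}(\emptyset)$ agree on sentences of depth at most $n$. So $\ext{\tau_n}$ is compositional at these sentences. It is also regular and definable in $M$, whence $(M,\ext{\tau_n})\models\CT\res n$.

\begin{proof}[Proof of Theorem \ref{th_inductive}]
Let $\theta_n$ be the conjunction of the five truth axioms of $\CT^-\res n$ and the first $n$ induction axioms of the extended language. Write it with a predicate letter $P$ instead of $T$, and without the variable $x$. Then $(M,\ext{\tau_n})\models\theta_n$, and $\theta_{n+1}$ implies $\theta_n$ in every expansion of $M$.

For a unary formula $\gamma$, let $\theta[\gamma]$ be the result of replacing each $P(t)$ in $\theta$ with $\exists x\,(x=t\wedge\gamma)$. When $t$ is closed, this last sentence is in $T$ exactly when $\val{t}\in\ext{\gamma}$. So external induction on the subformulae of $\theta_n$, with numerals substituted for their free variables, gives
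\begin{equation}\label{eq_subst}
\theta_n[\gamma]\in T \iff (M,\ext{\gamma})\models\theta_n \qquad (n\in\omega).
\end{equation}

Prolong the computable sequences $(\theta_n)$ and $(\tau_n)$ to a nonstandard length $d$, and define in $M$
\[
\gamma_d:=(x=x),\qquad
\gamma_i:=\big(\theta_i[\gamma_{i+1}]\wedge\gamma_{i+1}\big)\vee\big(\neg\theta_i[\gamma_{i+1}]\wedge\tau_i\big)\quad\text{for } i<d.
\]
By \eqref{eq_rules} and \eqref{eq_subst}, for $n\in\omega$,
\[
\ext{\gamma_n}=
\begin{cases}
\ext{\gamma_{n+1}} & \text{if } (M,\ext{\gamma_{n+1}})\models\theta_n,\\
\ext{\tau_n} & \text{otherwise.}
\end{cases}
\]
In both cases $(M,\ext{\gamma_n})\models\theta_n$. This applies equally to $n+1$, and $\theta_{n+1}$ implies $\theta_n$, so the second case never occurs. Hence all the sets $\ext{\gamma_n}$ equal $T':=\ext{\gamma_0}$, and $(M,T')$ satisfies every $\theta_n$.

In particular, $(M,T')$ satisfies full induction. The truth axioms of $\CT^-\res y$ form a single formula in $y$, which holds in $(M,T')$ for all standard $y$. By overspill, it holds for a nonstandard $c$.
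\end{proof}

\section{A partial truth predicate with no full extension}

The next result is \cite[Theorem 4]{kw}. We make it explicit that $T$ contains no sentences of depth outside the cut, since such sentences could block an extension for trivial reasons.

\begin{theorem}[Kossak--Wcisło]\label{th_nonext}
Let $M\models\PA$ be countable and recursively saturated. Let $(a_n)_{n\in\omega}$ be a coded increasing sequence with every $a_{n+1}-a_n$ nonstandard, and let $I=\{k\in M\mid k<a_n \text{ for some } n\in\omega\}$. Then there is a set $T$ of sentences of depth in $I$ such that $(M,T)\models\CT^-\res I$, but no $T'\supseteq T$ satisfies $(M,T')\models\CT^-$.
\end{theorem}

Lemma \ref{lem_nested} implies that the truth values which a full truth predicate gives to a coded $\omega$-sequence of sentences are themselves coded. This consequence of Smith's theorem is recorded by Abdul-Quader and Łełyk \cite{aql}, who build on unpublished work of Schmerl and apply it to iterated disjunctions like the ones below. We will arrange for it to fail for $T$.

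Define in $M$
\[
\delta_0:=\exists x\,\neg(x=x),\qquad \delta_{k+1}:=\delta_k\vee\delta_k .
\]
The sentence $\delta_k$ has depth $k+2$ and contains no closed terms. That a long disjunction of falsehoods can be made true goes back to \cite{kkl}. The Appendix proves the version we need.

\begin{lemma}\label{lem_path}
If $M\models\PA$ is countable and recursively saturated and $e\in M$ is nonstandard, then there is $U$ such that $(M,U)\models\CT^-$ and $\delta_e\in U$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th_nonext}]
By overspill, there is a nonstandard $e$ such that $a_{i+1}-a_i\geq e$ for all $i<e$. Dropping the first term of the sequence, we may also assume that $a_0\geq e$. Take $U$ from Lemma \ref{lem_path}. Since $M$ is countable, there is a nonempty $A\subseteq\omega$ which is not of the form $\{n\in\omega\mid M\models n\in b\}$ for any $b\in M$.

For $k\in I$, put
\[
h(k):=\max_{n\in A}\ \max\{0,\ e-|k-a_n|\}.
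\]
When $k\leq a_m$, the terms with $n>m$ vanish. So $h$ is well defined, and its restriction to each interval $[0,a_m]$ is definable in $M$. Moreover,
\[
h(0)=0,\qquad |h(k+1)-h(k)|\leq 1,\qquad
h(a_n)=\begin{cases} e & \text{if } n\in A,\\ 0 & \text{if } n\in\omega\setminus A.\end{cases}
\]

For $\phi$ of depth in $I$, define $\phi^*$ as follows. Atomic formulae are unchanged, $\delta_k^*:=\delta_{h(k)}$ for $k>0$, and in all other cases $*$ commutes with the main connective or quantifier. In particular, $\delta_0^*=\delta_0=\delta_{h(0)}$. On formulae of depth at most $a_m$ this is a recursion in $M$, and by induction in $M$ the result does not depend on $m$.

The $\delta_k$ contain neither free variables nor closed terms. So substituting closed terms for free variables neither alters nor creates an occurrence of any $\delta_k$. It follows that $\phi(\bar{s})^*=\phi^*(\bar{s})$ for closed terms $\bar{s}$, where $\phi^*$ has the same free variables as $\phi$. Let
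\[
T:=\{\phi\mid \phi \text{ is a sentence of depth in } I \text{ and } \phi^*\in U\}.
\]
Then $T$ inherits regularity from $U$. It also inherits compositionality at every sentence of depth in $I$ which is not of the form $\delta_{k+1}$. At $\delta_{k+1}$, compositionality says that $\delta_{h(k+1)}\in U$ if and only if $\delta_{h(k)}\in U$. This holds by (T3) for $U$, since the two indices differ by at most $1$. Thus $(M,T)\models\CT^-\res I$.

Since $\delta_e\in U$ and $\neg\delta_0\in U$, the set $T$ contains $\delta_{a_n}$ for $n\in A$ and $\neg\delta_{a_n}$ for $n\in\omega\setminus A$. Suppose that $T'\supseteq T$ and $(M,T')\models\CT^-$. Consider the coded sequence
\[
\phi_n(x):=\bigwedge_{i\leq n}\big((\num{i}\in x)\equiv\delta_{a_i}\big).
\]
Under $T'$, the formula $\phi_n$ defines the codes of those sets which agree with $A$ on $\{0,\ldots,n\}$. Lemma \ref{lem_nested} then gives a code of a set which agrees with $A$ on all of $\omega$. This contradicts the choice of $A$.
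\end{proof}

\section{Appendix}

We prove Lemma \ref{lem_path}, which was used only in Section 6. The argument is the elementary chain construction of Enayat and Visser \cite{ev}, arranged so as to preserve (T5).

We use the theorem of Barwise, Schlipf and Ressayre that a countable recursively saturated model $M$ is resplendent (see \cite{bs} or \cite[Chapter 15]{kaye}). This means that if a sentence with a new predicate and parameters from $M$ holds in an expansion of an elementary extension of $M$, then it holds in an expansion of $M$.

\begin{proof}[Proof of Lemma \ref{lem_path}]
By resplendence, it suffices to find $U$ on an elementary extension of $M$.

The \df{components} of a sentence are the sentences to which $T$ is applied on the right-hand side of its axiom among (T1)--(T4). Its \df{shape} is the result of replacing all its atomic subformulae with $0=0$. Substitution of terms does not affect shapes, and the shapes of the components of $\phi$ are immediate subformulae of the shape of $\phi$.

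Call $(N,X,D)$ an \df{approximation} if $N\succeq M$, the set $X\subseteq N$ is regular, $D$ is a set of sentences of $N$ closed under taking components, and $X$ is compositional at every member of $D$. We claim that there is then an approximation $(N',X',D')$ such that $N'\succeq N$, the set $D'$ contains all sentences of $N$, and $X'$ agrees with $X$ on $D$.

Take finitely many distinct shapes $\sigma_1,\ldots,\sigma_r\in N$, listed in order of nondecreasing depth. Modify $X$ in $r$ steps. At step $j$, replace the current set $Y$ with the set which agrees with $\Gamma(Y)$ on sentences of shape $\sigma_j$ and with $Y$ elsewhere. Then:
\begin{itemize}
\item Every step preserves regularity, because $\Gamma$ does and because $\phi(\bar{s})$ and $\phi(\bar{t})$ have the same shape.
\item No step changes anything on $D$. Indeed, if $Y$ agrees with $X$ on $D$, then $\Gamma(Y)$ agrees there with $\Gamma(X)$, and hence with $X$.
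\item The final set is compositional at all sentences of shape $\sigma_j$. They are untouched after step $j$, and their components, having smaller depth, are untouched from step $j$ on.
\end{itemize}
Regularity is a first-order condition, and so is compositionality at all sentences of a given shape. By compactness, there are therefore $N'\succeq N$ and a regular $X'\subseteq N'$ which agrees with $X$ on $D$ and is compositional at every sentence of $N'$ whose shape lies in $N$. Let $D'$ be the set of these sentences. It is closed under components, since immediate subformulae of a formula in $N$ lie in $N$. This proves the claim.

Now let $M_0=M$ and $X_0=D_0=\{\delta_k\mid k\in M\setminus\omega\}$. This is an approximation: $X_0$ is regular because its members contain no closed terms, and the only component of $\delta_{k+1}$ is $\delta_k$. Iterating the claim gives approximations $(M_n,X_n,D_n)$ for $n\in\omega$. Put
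\[
N:=\bigcup_n M_n,\qquad U:=\bigcup_n\,(X_n\cap D_n).
\]
Then $N\succeq M$, $\delta_e\in U$, and $U$ agrees with $X_n$ on $D_n$ for every $n$.

Any finitely many sentences of $N$ lie in $D_n$ for all large $n$. So $(N,U)$ satisfies (T1)--(T3), (T5), and the implication from right to left in (T4). For the other implication, let $\exists v\,\phi\in U\cap D_n$. By compositionality of $X_n$, some component $\phi[\num{a}/v]$ lies in $X_n\cap D_n\subseteq U$. Hence $(N,U)\models\CT^-$.
\end{proof}

\end{document}
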